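\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}

\title{When Is Scott's \texorpdfstring{$D_\infty$}{D-infinity} Algebraic? Smyth's Theorem in Constructive and Predicative Univalent Foundations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{When Is Scott's $D_\infty$ Algebraic?}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Constructive mathematics}
\keywords{domain theory, bifinite domains, constructivity, predicativity, univalent foundations}
\nolinenumbers
\hideLIPIcs

\usepackage{mathtools}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\crefname{construction}{Construction}{Constructions}
\newcommand{\U}{\mathcal U}
\newcommand{\below}{\sqsubseteq}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

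\begin{document}
\maketitle

\begin{abstract}
De Jong and Escard\'o proved, constructively and predicatively, that Scott's $D_\infty$ is algebraic when the construction starts from the dcpo of truth values. We start from an arbitrary pointed algebraic dcpo $D$, with no decidability or countability assumptions. In the same foundations, we prove that $D_\infty$ is algebraic and coherent if and only if $D^D$ is coherent, if and only if $D$ is bifinite. Moreover, the bifinite dcpos form the largest class of pointed algebraic dcpos that is closed under exponentials and contains the ideal completions of pointed finite posets. This is a constructive form of theorems of Smyth and Jung. We then drop coherence and ask which stage of the tower $D_{n+1}=D_n^{D_n}$ determines whether $D_\infty$ is algebraic. With the axiom of choice, the answer is known to be $D_1$. We show that with excluded middle alone it is $D_2$ and not $D_1$, and that constructively no fixed finite stage suffices.
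\end{abstract}

\section{Introduction}

Scott's construction~\cite{Scott} takes a pointed directed complete poset (dcpo) $D_0=D$, forms the exponentials $D_{n+1}=D_n^{D_n}$, and passes to a limit $D_\infty\cong D_\infty^{D_\infty}$. De Jong and Escard\'o~\cite{dJE21} carried it out in univalent foundations without excluded middle, choice or resizing. For $D$ the lifting of the unit type, they proved that $D_\infty$ is locally small and algebraic with a small basis. Their proof, also in its later form~\cite{dJE25}, relies on every $D_n$ being a sup-lattice.

Here we ask for which $D$ the conclusion holds. Classically, the answer comes from the work of Smyth~\cite{Smyth} and Jung~\cite[Section~2.3]{Jung}. For pointed algebraic $D$, the dcpo $D_\infty$ is algebraic exactly when $D_1$ is, and this happens exactly when $D$ is bifinite or an L-domain. The proofs use case distinctions on the order, K\"onig's lemma and well-ordered chains. We obtain the following results.
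\begin{enumerate}[(i)]
\item Constructively and predicatively, $D_\infty$ is algebraic and coherent if and only if $D_1$ is coherent, if and only if $D$ is bifinite (\cref{main}). Coherence says that the upper bounds of finitely many compact elements are finitely generated. If $D$ contains a \emph{crown}, the usual finite obstruction to being an L-domain, then algebraicity of $D_\infty$ alone is equivalent to bifiniteness. The bifinite dcpos form a maximal class closed under exponentials (\cref{maximal}).
\item With excluded middle but without choice, $D_\infty$ is algebraic if and only if $D_2$ is continuous, if and only if $D$ is bifinite or an L-domain (\cref{em-main}). One cannot replace $D_2$ by $D_1$, so Jung's theorem needs some choice (\cref{stage-one}).
\item Constructively, there is no $n$ for which algebraicity of $D_0,\dots,D_n$ provably implies even continuity of $D_\infty$ (\cref{no-stage}). So a finite-stage test like those in~(i) needs some hypothesis such as coherence or a crown.
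\end{enumerate}

\paragraph*{Organization}
\emph{\cref{foundations}}: Conventions and background.
\emph{\cref{bifinite}}: Bifinite dcpos, their exponentials and their $D_\infty$.
\emph{\cref{converse}}: The converse and the main theorem.
\emph{\cref{em}}: The classification under excluded middle.
\emph{\cref{independence}}: Two countermodels.
\emph{\cref{conclusion}}: Remaining questions.

\paragraph*{Related Work}
Bifinite domains go back to Plotkin~\cite{Plotkin}. Vickers~\cite{Vickers99,Vickers01} treated them constructively, through information systems in geometric logic, including function spaces and domain equations. \Cref{bifinite} adapts these known ideas to large dcpos with small bases, and our contribution begins with the converse. Valentini~\cite{Valentini} proved cartesian closure for presentations of Scott domains in type theory. Spreen~\cite{Spreen} proved an effective version of Smyth's theorem, assuming a decision procedure for complete sets of upper bounds. No such procedure is available in our setting. For recent classical results on exponentials of bifinite domains, see Luan and Li~\cite{LuanLi}.

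We borrow two devices from Smyth and Jung~\cite{Smyth,Jung,Jung90}: mapping into a crown to detect coherence, and retracting a dcpo onto a principal ideal. The second requires deciding the order. We replace the order by a finite decidable approximation, which is refined whenever the argument produces an inequality that it lacks. This is in the spirit of the dynamical method of Coste, Lombardi and Roy~\cite{CLR}. Our countermodels use the standard techniques of Fraenkel--Mostowski and Kripke models.

\section{Foundations}\label{foundations}

Our type theory is that of~\cite{dJE21}: Martin-L\"of type theory with function extensionality, propositional extensionality and propositional truncation. The words ``exists'' and ``or'' are always truncated. We fix a universe $\U$ and call a type \emph{small} if it is equivalent to one in $\U$. A \emph{dcpo} has its carrier and order in $\U^+$ and has suprema of small directed families. Dcpos are closed under finite products and exponentials. Retracts are Scott continuous retracts. If $X$ and $E$ are retracts of $X'$ and $E'$, then $E^X$ is a retract of ${E'}^{X'}$.

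A \emph{finite set} is one in bijection with some $\{0,\dots,n-1\}$, and a \emph{finite preorder} is a finite set with a decidable preorder. We write $J\Subset I$ when $J$ is a decidable subset of a finite set $I$. A \emph{list} is a family indexed by a finite set; its entries need not have decidable equality. We tacitly use two principles that are provable by induction: choice over a finite set $I$, and the implication from $\forall_{i:I}(R\lor P_i)$ to $R\lor\forall_{i:I}P_i$.

\begin{definition}[Continuous and algebraic dcpos]
Write $x\ll y$ if every small directed family with supremum above $y$ has a member above $x$, and call $x$ \emph{compact} if $x\ll x$. A \emph{small basis} of $D$ is a map $\beta:B\to D$, with $B$ small, such that for every $x:D$ the propositions $\beta(b)\ll x$ are small and the elements $\beta(b)\ll x$ form a directed family with supremum $x$. It is a \emph{compact} basis if all $\beta(b)$ are compact. We call $D$ \emph{continuous} if there exists a small basis, and \emph{algebraic} if there exists a small compact basis.
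\end{definition}

These are the notions of~\cite{dJE21} together with local smallness. We suppress $\beta$. Every compact element occurs in every compact basis, so when proving a proposition we may regard finitely many compact elements as basis elements.

\begin{proposition}[\cite{dJE21,dJE25}]\label{background}
\begin{enumerate}[(i)]
\item In a continuous dcpo the order has small truth values, and $x\ll z$ implies $x\ll b\ll z$ for some basis element $b$.
\item Retracts of continuous dcpos are continuous.
\item The ideals of a small preorder $P$ form a dcpo $\Idl(P)$. Its directed suprema are unions, and the principal ideals form a small compact basis.
\item A sequence of embedding-projection pairs from $D_n$ to $D_{n+1}$ has a limit $D_\infty$, with compatible embedding-projection pairs $(\varepsilon_{n,\infty},\pi_{n,\infty})$ such that $\bigsqcup_n\varepsilon_{n,\infty}\pi_{n,\infty}=\id$. Given a sequence of small compact bases $B_n$ of $D_n$, the elements $\varepsilon_{n,\infty}(b)$ with $b:B_n$ form a small compact basis of $D_\infty$.
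\end{enumerate}
\end{proposition}

For an embedding-projection pair, $\varepsilon(x)\below y$ is equivalent to $x\below\pi(y)$. Hence $\varepsilon$ preserves compactness, and it preserves and reflects boundedness.

\begin{construction}[The tower over $D$]
For pointed $D$, put $D_0=D$ and $D_{n+1}=D_n^{D_n}$. Let $\varepsilon_0(x)$ be constantly $x$, and let $\pi_0(f)=f(\bot)$, $\varepsilon_{n+1}(f)=\varepsilon_nf\pi_n$ and $\pi_{n+1}(f)=\pi_nf\varepsilon_n$. From now on $D_\infty$ is the limit of this sequence. The map $x\mapsto\bigsqcup_n\varepsilon_{n,\infty}\,x_{n+1}\,\pi_{n,\infty}$ is an isomorphism $D_\infty\cong D_\infty^{D_\infty}$, as the proof in~\cite[Section~5.2]{dJE21} uses only that $D_0$ is pointed.\lipicsEnd
\end{construction}

\begin{construction}[Definition by clauses]
Consider a small family of clauses ``$y_i$ if $z\in O_i$'', where $y_i:E$ and each $O_i\subseteq X$ is Scott open with small membership. If for each $z$ the $y_i$ with $z\in O_i$ form a directed family, then their supremum is a Scott continuous function of $z$. Our conditions will be built from $a\below z$ with $a$ compact, and $m\ll z$ with $m$ a basis element.

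For example, let $X$ be continuous, $E$ pointed, and $a:X$ and $c:E$ compact. The clauses ``$\bot$ always'' and ``$c$ if $a\below z$'' define the \emph{step function} $a\Rightarrow c$. It is below $h$ exactly when $c\below h(a)$, and so it is compact.\lipicsEnd
\end{construction}

\section{Bifinite Dcpos}\label{bifinite}

\subsection{Charts and Coherence}

\begin{definition}[Chart, bifinite dcpo]
A \emph{chart} of $D$ is a finite preorder $F$ with a monotone map $e:F\to D$ taking compact values, such that $F_x=\{p:F\mid e(p)\below x\}$ is directed in $F$ for every $x:D$. It \emph{covers} a list if every entry is in the image of $e$. A pointed algebraic dcpo is \emph{bifinite} if every list of compact elements is covered by some chart.
\end{definition}

By picking representatives we may take $F$ to be a poset. The map $e$ need not reflect the order, and $F_x$ need not be decidable. Classically this is the usual notion of bifiniteness.

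\begin{example}
The ideal completion of a pointed finite poset is bifinite, with that poset as a chart. The lifting of a small set with decidable equality is bifinite, with flat charts. Every algebraic sup-lattice is bifinite, because $(a_i)_{i:I}$ is covered by the chart sending $J\Subset I$ to $\bigvee_{i\in J}a_i$. This includes the powerset of any small set and the dcpo $D_0$ of~\cite{dJE21}.
\end{example}

\begin{definition}[Coherent dcpo]
A list $M$ of upper bounds of a list $A$ is \emph{complete} if every upper bound of $A$ is above some entry of $M$. A dcpo is \emph{coherent} if for every list of compact elements there exists a complete list of upper bounds.
\end{definition}

Coherence does not presuppose algebraicity. In an algebraic dcpo the entries of $M$ can be taken compact, by replacing each with a compact upper bound of $A$ below it.

\begin{lemma}\label{coherent-basic}
Bifinite dcpos are coherent. If $Y$ is coherent and there is an embedding-projection pair from $X$ to $Y$, then $X$ is coherent.
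\end{lemma}
\begin{proof}
If $a_i=e(p_i)$ in a chart, list the $e(q)$ with $q$ above all $p_i$. For the second statement, if $M$ is complete for $\varepsilon(A)$, then $\pi(M)$ is complete for $A$.
\end{proof}

\subsection{Exponentials and Limits}

Fix dcpos $D$ and $E$ with small compact bases $B$ and $C$.

\begin{definition}[Joinable table]
A \emph{table} is a list $\tau=(a_i,c_i)_{i:I}$ in $B\times C$, with $I=\{0,\dots,n-1\}$. A function $h:E^D$ \emph{satisfies} it, written $h\models\tau$, if $c_i\below h(a_i)$ for all $i$. For $J\Subset I$ we write $a_J$ and $c_J$ for the corresponding sublists. The table is \emph{joinable} if, whenever $x:B$ bounds $a_J$, there exists $J'\Subset I$ containing $J$ such that $x$ bounds $a_{J'}$ and some $y:C$ is the join of $c_{J'}$ in $E$.
\end{definition}

Being a join can be tested against upper bounds in $C$, so the type of joinable tables is small. The condition extends from $x:B$ to all $x:D$, since any bound of $a_J$ is above a compact one. For joinable $\tau$, we can therefore define $[\tau]:E^D$ by the clauses ``$y$ if $z$ bounds $a_J$'', where $y$ is a join of $c_J$. Then
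\[ [\tau]\below h\iff h\models\tau . \]
In particular $[\tau]$ is compact, and $[\tau]\below h$ is a small proposition.

\begin{lemma}\label{basis-criterion}
Suppose that whenever $h\models\sigma$ there exists a joinable $\tau$ with $[\tau]\below h$ and $[\tau]\models\sigma$. Then the joinable tables form a small compact basis of $E^D$.
\end{lemma}
\begin{proof}
Applying the hypothesis to the empty table and to concatenations shows that the $[\tau]\below h$ form a directed family. Applying it to the one-entry tables $(a,c)$ with $c\below h(a)$ shows that the supremum is $h$.
\end{proof}

\begin{lemma}[Monotone selection]\label{selection}
Let $F$ be a finite poset, $(I_p)_{p:F}$ an increasing family of directed subsets of a preorder $G$, and $S_p$ a list in $I_p$ for each $p$. There exists a monotone $f:F\to G$ such that each $f(p)$ lies in $I_p$ and bounds $S_p$.
\end{lemma}
\begin{proof}
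Go through $F$ along a linear extension. At $p$, choose an upper bound in $I_p$ of $S_p$ and of the $f(q)$ with $q<p$.
\end{proof}

\begin{theorem}\label{exponentials}
If $D$ is bifinite, then the joinable tables form a small compact basis of $E^D$. If $E$ is bifinite too, then so is $E^D$.
\end{theorem}
\begin{proof}
Let $h\models\sigma=(a_i,c_i)_i$ and take a chart $(F,e)$ with $a_i=e(p_i)$. \Cref{selection} gives a monotone $f:F\to C$ with $f(p)\below h(e(p))$ and $c_i\below f(p_i)$. The table $\tau=(e(p),f(p))_{p:F}$ is joinable: if $J\Subset F$ is contained in $F_x$, add to $J$ an upper bound $q\in F_x$, so that $f(q)$ is the required join. Thus \cref{basis-criterion} applies.

Now let $(F,e)$ and $(G,e')$ be charts of $D$ and $E$. For monotone $f:F\to G$, put $\hat f=[(e(p),e'(f(p)))_p]$. Then $\hat f\below h$ exactly when $f(p)\in G_{h(e(p))}$ for all $p$. By \cref{selection}, $f\mapsto\hat f$ is a chart on the finite poset of monotone maps. Given compact elements $[\sigma_1],\dots,[\sigma_n]$, choose $F$ and $G$ to cover all entries of the $\sigma_j$. For each $j$, \cref{selection} gives $f$ with $\hat f\below[\sigma_j]$ and $\hat f\models\sigma_j$, so that $\hat f=[\sigma_j]$.
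\end{proof}

\begin{corollary}\label{limit-bifinite}
If $D$ is bifinite, then so is $D_\infty$.
\end{corollary}
\begin{proof}
Every $D_n$ is bifinite. Fix a small compact basis $B_0$ of $D$, and let $B_{n+1}$ be the type of joinable tables over $B_n$. This recursion makes no choices, so $D_\infty$ is algebraic by \cref{background}(iv). Any list of compact elements of $D_\infty$ comes from compact elements of a single $D_n$, and composing a chart of $D_n$ with $\varepsilon_{n,\infty}$ gives a chart of $D_\infty$.
\end{proof}

\section{Smyth's Theorem}\label{converse}

\subsection{Finding Charts}

The next lemma takes the place of the classical appeal to K\"onig's lemma.

\begin{lemma}\label{key}
Let $D$ be pointed, algebraic and coherent, and let $(a_i)_{i:I}$ be a list of compact elements with an entry $a_o=\bot$. Let $N_1,\dots,N_k$ be subsets of $D$, each with at most one element. Suppose that the following holds.
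\begin{quote}
$(*)$ Let $S\Subset I$, let $y$ be compact, and let $r:D^D$ have all its values below $y$ and satisfy $a_i\below r(a_i)$ for $i\in S$. Then there exists $h\below r$ in $D^D$ such that $a_i\below h(a_i)$ for $i\in S$, and such that $y\below h(y)$ implies $y\in N_j$ for some $j$.
\end{quote}
Then some chart covers $(a_i)_{i:I}$.
\end{lemma}
\begin{proof}
By coherence, we can adjoin fresh indices to $I$ in $k+1$ rounds and obtain:
\begin{itemize}
\item finite sets $I=T_0\Subset T_1\Subset\dots\Subset T_{k+1}=T$;
\item a map $e:T\to D$ with compact values and $e(i)=a_i$ for $i:I$;
\item for $p,q\in T_k$, a set $M(p,q)\Subset T$ indexing a complete list of upper bounds of $e(p),e(q)$, which is contained in $T_{n+1}$ if $p,q\in T_n$.
\end{itemize}
Call a decidable preorder $\preceq$ on $T$ \emph{admissible} if $e$ is monotone, $o$ is least, and $p,q\preceq m$ for all $m\in M(p,q)$. The last two requirements generate an admissible preorder. We show that any admissible preorder yields a covering chart, by strong induction on the number of pairs $p\not\preceq q$. Consider the proposition
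\[ R:\qquad\text{there exist $p,q:T$ with $p\not\preceq q$ and $e(p)\below e(q)$.} \]
If $R$ holds, adding such a pair generates a larger admissible preorder, and the induction hypothesis applies. So it is enough to find a covering chart or to prove $R$.

Write $p\sim q$ for $p\preceq q\preceq p$. Let $\mu(p,q)$ consist of the $\preceq$-minimal elements of $M(p,q)$; it still indexes a complete list. We define elements $t_n\in T_n$, starting with $t_0=o$. Given $V_n=\{t_0,\dots,t_n\}$ with $n\le k$, let $W_n$ consist of the elements of
\[ I\cup\textstyle\bigcup_{p,q\in V_n}\mu(p,q) \]
that are not equivalent to any element of $V_n$. If $W_n$ is empty, then $(V_n,\preceq)$ is a covering chart. Otherwise, if $n<k$, let $t_{n+1}$ be a minimal element of $W_n$. We may therefore assume that $t_0,\dots,t_k$ are defined. They are pairwise inequivalent.

\begin{claim*}
No element of $W_n$ is $\preceq$ an element of $V_n$.
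\end{claim*}
\begin{claimproof}
For $n=0$ this holds because $o$ is least. Suppose $w\in W_{n+1}$ and $w\preceq v\in V_{n+1}$. Either $w\in W_n$, or $w\in\mu(p,q)$ with $t_{n+1}$ among $p,q$. In both cases there is $w'\in W_n$ with $w'\preceq w$. By induction $v=t_{n+1}$, and minimality gives $t_{n+1}\preceq w'\preceq w\preceq t_{n+1}$. This contradicts $w\in W_{n+1}$.
\end{claimproof}

\begin{claim*}
For each $n\le k$, either $R$ holds or $e(t_n)\in N_j$ for some $j$.
\end{claim*}
\begin{claimproof}
Put $t=t_n$, $V=\{v\in V_n\mid v\preceq t\}$ and $S=\{i:I\mid i\preceq t\}$. Define $r:D^D$ by the clauses
\[ e(v)\ \text{ if } e(v)\below z\quad(v\in V),\qquad\qquad e(t)\ \text{ if } e(s)\below z\quad(s:T,\ s\not\preceq t). \]
We check directedness. All values are below $e(t)$, and the clause for $v=o$ always applies. If the clauses for $p,q\in V$ apply, then $e(m)\below z$ for some $m\in\mu(p,q)$. If $m\not\preceq t$, a clause of the second kind applies. If $m\preceq t$, then by the first claim $m$ is equivalent to some $v\in V$, and the clause for $v$ applies.

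By the first claim again, each $i\in S$ is equivalent to an element of $V$, so $a_i\below r(a_i)$. Let $h\below r$ be given by $(*)$ for $y=e(t)$. We prove, by induction along $t_0,\dots,t_n$, that every $v\in V$ satisfies
\[ R\quad\text{or}\quad e(v)\below h(e(v)). \]
The case $v=t$ then gives the claim.

If $v\in I$, then $v\in S$ and we are done. Otherwise $v\in\mu(p,q)$ for earlier $p,q$, and these lie in $V$. By induction, $R$ holds or $h(e(v))$ bounds $e(p)$ and $e(q)$. In the latter case there is $m\in M(p,q)$ with
\[ e(m)\below h(e(v))\below r(e(v)). \]
Being compact, $e(m)$ is below the value of a clause that applies at $e(v)$. If the clause is of the second kind, then $e(s)\below e(v)\below e(t)$ with $s\not\preceq t$, so $R$ holds. If it is of the first kind, then $e(m)\below e(v)$. Now either $m\not\preceq v$ and $R$ holds, or $m\sim v$ by minimality of $v$, and then $e(v)=e(m)\below h(e(v))$.
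\end{claimproof}

By the pigeonhole principle, $R$ holds or $e(t_n)=e(t_{n'})$ for some $n\ne n'$. Since $t_n\not\sim t_{n'}$, we get $R$ in both cases.
\end{proof}

\begin{theorem}\label{smyth}
If $D$ is pointed and algebraic and $D^D$ is coherent, then $D$ is bifinite.
\end{theorem}
\begin{proof}
By \cref{coherent-basic}, $D$ is coherent. Let $(a_i)_{i:I}$ be a list of compact elements including $\bot$. For each $S\Subset I$, choose a complete list $H_S$ of upper bounds of the step functions $a_i\Rightarrow a_i$ with $i\in S$. For each entry $h$ of each $H_S$, let
\[ N_h=\{y\mid y\below h(y)\text{ and all values of $h$ are below }y\}. \]
If $y,y'\in N_h$, then $y\below h(y)\below y'$ and symmetrically, so $y=y'$. Any $r$ as in $(*)$ is above an entry $h$ of $H_S$, and this $h$ is as required. So \cref{key} applies.
\end{proof}

\subsection{Crowns}

\begin{definition}[Crown]
Consider elements $c,d\below y_1,y_2\below t$ of a dcpo, with $c$ and $d$ compact. An \emph{interpolant} is an element $y$ with $c,d\below y\below y_1,y_2$. The five elements form a \emph{crown} if there is no interpolant.
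\end{definition}

Let $Q$ be the six-element poset $\bot<c,d<y_1,y_2<t$. Then $\Idl(Q)$ has a crown.

\begin{lemma}\label{crown}
Let $E$ be pointed and algebraic, with $c,d\below y_1,y_2\below t$ and $c,d$ compact. Let $X$ and $E^X$ be continuous, and let $a,b:X$ be compact. There exists a list $M$ of upper bounds of $a,b$ such that, for every upper bound $z$ of $a,b$, there exists an interpolant or $m\ll z$ for some entry $m$ of $M$.
\end{lemma}
\begin{proof}
Let $M$ range over the small type of lists of basis elements of $X$ above $a$ and $b$. For $j=1,2$, define $g_{j,M}:E^X$ by the clauses
\[ \bot\text{ always},\quad c\text{ if }a\below z,\quad d\text{ if }b\below z,\quad y_j\text{ if }a,b\below z,\quad t\text{ if }m\ll z\ \ (m\text{ in }M). \]
For fixed $j$ this family is directed. Its supremum $g$ is given by the first three clauses and ``$t$ if $a,b\below z$'', so it does not depend on $j$. Since $E^X$ is continuous and $c,d$ are compact, there exists $f\ll g$ with $c\below f(a)$ and $d\below f(b)$. Take $M$ with $f\below g_{1,M}$ and $f\below g_{2,M}$.

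Given $z$ above $a,b$, choose a compact $y$ with $c,d\below y\below f(z)$. For each $j$, compactness gives $y\below y_j$, or $m\ll z$ for some $m$ in $M$.
\end{proof}

\begin{corollary}\label{crown-coherent}
Let $E$ be pointed and algebraic with a crown. If $X$ is pointed, and $X$ and $E^X$ are continuous, then $X$ is coherent.
\end{corollary}
\begin{proof}
For compact $a,b$, the list $(m_i)_i$ of \cref{crown} is complete, and we can choose indices $\nu(i)$ with $m_{\nu(i)}\ll m_i$. Iterating $\nu$ from any index leads to a periodic index, and the entries at periodic indices are compact. These entries thus form a complete list of compact upper bounds. Arbitrary lists are handled by induction, starting with $\bot$ for the empty list.
\end{proof}

\begin{lemma}\label{exponentiable}
Let $D$ be pointed and algebraic. If $E^D$ is continuous for every pointed algebraic $E$, then $D$ is bifinite.
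\end{lemma}
\begin{proof}
Taking $E=\Idl(Q)$ shows that $D$ is coherent. Let $B$ be a small compact basis of $D$. Extend its preorder to $B'=B+\mathsf{List}(B)$ as follows. Put $b\le L$ if $b$ is below $\bot$ or below an entry of $L$. Put $L\le L'$ if $b\le L'$ for every entry $b$ of $L$. No list is below an element of $B$. Then $E=\Idl(B')$ is pointed and algebraic.

Define $\iota:E^D$ by $\iota(z)=\{b:B\mid b\below z\}$. For a list $N$ in $B$, define $j_N:E^D$ by the clauses ``$\dn L$ if $z$ bounds $L$'', where $L$ ranges over lists of entries of $N$. The $j_N$ form a directed family with supremum above $\iota$.

Let $(a_i)_i$ be a list in $B$ including $\bot$. Choose $g\ll\iota$ with $a_i\in g(a_i)$ for all $i$, and then $N$ with $g\below j_N$. Each $g(z)\subseteq\iota(z)$ is an ideal of $B$, so $f(z)=\bigsqcup g(z)$ defines a continuous $f\below\id$ that fixes every $a_i$. If $y:B$ and $y\below f(y)$, then $y\in g(y)\subseteq j_N(y)$, so $y$ equals $\bot$ or an entry of $N$ in $D$. Apply \cref{key} to the singletons of these elements. Condition $(*)$ holds with $h=f\circ r$, because $h(y)\below f(y)$.
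\end{proof}

\subsection{Scott's \texorpdfstring{$D_\infty$}{D-infinity}}

\begin{theorem}\label{main}
For a pointed algebraic dcpo $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is bifinite;
\item $D_\infty$ is bifinite;
\item $D_\infty$ is algebraic and coherent;
\item $D_1$ is coherent;
\item $E^D$ is algebraic for every pointed algebraic $E$.
\end{enumerate}
If $D$ has a crown, they are also equivalent to each of:
\begin{enumerate}[(i)]
\setcounter{enumi}{5}
\item $D_\infty$ is algebraic;
\item $D_2$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
The cycle (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) follows from \cref{limit-bifinite}, \cref{coherent-basic} and \cref{smyth}. \Cref{exponentials} and \cref{exponentiable} give (i)$\Leftrightarrow$(v). Clearly (iii) implies (vi), which implies (vii) because $D_2$ is a retract of $D_\infty$. Finally, (vii) makes the retracts $D_1$ and $D^{D_1}$ of $D_2$ continuous. If $D$ has a crown, \cref{crown-coherent} then gives (iv).
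\end{proof}

\begin{corollary}\label{maximal}
The bifinite dcpos form a cartesian closed category. They are the largest class of pointed algebraic dcpos that contains $\Idl(Q)$ and is closed under exponentials.
\end{corollary}
\begin{proof}
Finite products of charts are charts, so the first statement follows from \cref{exponentials}. If $D$ belongs to a class as in the second, then so do $D^D$ and $\Idl(Q)^{(D^D)}$. Apply \cref{crown-coherent} and \cref{smyth}.
\end{proof}

\begin{example}[A finitely listed basis is not enough]
Given a small proposition $A$, add two elements $a,b$ to $Q$, above $\bot$ only, with $a\le b$ exactly when $A$ holds. The ideal completion $D$ has a crown and a compact basis indexed by eight elements. If $D_\infty$ is algebraic, then $D$ is coherent by \cref{main}. Testing whether a complete list of upper bounds of $a,b$ is empty then decides $A$.
\end{example}

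\section{Excluded Middle Without Choice}\label{em}

In this section we assume excluded middle in all universes, but no choice. Continuous dcpos and their exponentials are then small, and we may work with directed subsets. The principal ideal $\dn w$ is a retract of any dcpo containing $w$: send the elements outside it to $w$.

The classical route to minimal upper bounds uses Zorn's lemma. The following lemma uses functions of two variables instead.

\begin{lemma}\label{least}
Let $W$ be a dcpo with a greatest element $\top$, in which any two elements have a lower bound. If $W^{W\times W}$ is continuous, then $W$ has a least element.
\end{lemma}
\begin{proof}
Suppose that $W$ is a counterexample. Then so is each of its principal ideals. Say that a property of elements, or of pairs, holds \emph{eventually} if it holds throughout some principal ideal. For finite $M\subseteq W$, eventually $z\notin\up M$: go strictly below a lower bound of $M$.

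Let $X$ be $W$ or $W\times W$. Since $W$ and $W^W$ are retracts of $W^{W\times W}$, both $X$ and $W^X$ are continuous. We have the following principle.
\begin{quote}
$(\dagger)$ Let $f\ll g$ and $h$ be in $W^X$, and let $g\below h$ outside a Scott open set $O$. Then $f\below h$ outside $\up M$ for some finite $M\subseteq O$.
\end{quote}
Indeed, change $h$ to $\top$ at those $z$ with $m\ll z$ for some $m\in M$. As $M$ varies, this gives a directed family with supremum above $g$. Taking $O=X$ shows that, if $f\ll g$, then $f$ is eventually below any given $h:W^X$.

\begin{claim*}
We may assume that $\id$ is compact in $W^W$. This property passes to principal ideals.
\end{claim*}
\begin{claimproof}
Take $f\ll g\ll\id$. On some $\dn w$ we have $g\below f\circ f$, hence $f=g=f\circ f$ there. The set $K=f(\dn w)$ is a retract of $W$, and every element of $W$ is above an element of $K$. So $K$ is again a counterexample.

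Let $\id_K\below\bigsqcup_ih_i$ in $K^K$. Put $h_i'(z)=h_i(f(z))$ for $z\below w$, and $h'_i(z)=\top$ otherwise. Then $g\below\bigsqcup_ih_i'$, so $f\below h'_i$ for some $i$, and $\id_K\below h_i$. The same argument with $f=g=\id$ and arbitrary $w$ proves the second statement.
\end{claimproof}

Every $x:W$ is now compact, because the identity of $\dn x$ is below the directed supremum of the constant maps with values way below $x$. So directed subsets have greatest elements and monotone maps are continuous. Taking $f=g=\id$ in $(\dagger)$, we obtain:
\begin{quote}
$(\ddagger)$ Every monotone $h:W\to W$ eventually satisfies $z\below h(z)$.
\end{quote}

Take $u$ way below the constant map $\top$ in $W^{W\times W}$. Eventually $u(x,y)\below x,y$ by $(\dagger)$, and $z\below u(z,z)$ by $(\ddagger)$. On a principal ideal where both hold, $u$ is a binary meet. So we may assume that $W$ has binary meets.

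For $x:W$, apply $(\dagger)$ with $f=g=\id$, with $h$ constantly $x$, and with $O_x=W\setminus\dn x$. It shows that $O_x=\up M$ for a finite $M$. Hence $k(x)=\inf(\{x\}\cup O_x)$ exists, and $k$ is monotone. By $(\ddagger)$, eventually $x\below k(x)$, which makes $x$ comparable with every element. So we may assume that $W$ is a chain. But then $x\mapsto\max\{z\mid z\sqsubset x\}$ is well defined and monotone, contradicting $(\ddagger)$.
\end{proof}

\begin{definition}[L-domain]
A pointed algebraic dcpo is an \emph{L-domain} if every list $A$ of compact elements has a join $\bigvee^yA$ in each principal ideal $\dn y$ that contains it.
\end{definition}

The next lemma is classical~\cite[Section~2.2]{Jung}. We recall the proof to show that it uses no choice.

\begin{lemma}\label{L-closed}
If $D$ is an L-domain, then so is $D^D$, and $D_\infty$ is algebraic.
\end{lemma}
\begin{proof}
The element $\bigvee^yA$ does not change when $y$ increases. So for $h\models\sigma=(a_i,c_i)_i$, the function $h_\sigma(x)=\bigvee^{h(x)}\{c_i\mid a_i\below x\}$ is continuous. It is the least function below $h$ satisfying $\sigma$, and $h\below g$ implies $h_\sigma=g_\sigma$. If $h_\sigma\below g=\bigsqcup_jg_j$, then some $g_j$ satisfies $\sigma$, so $h_\sigma=g_\sigma\below g_j$. Thus the $h_\sigma$ are compact, and they form a directed family with supremum $h$. Every compact $f\below h$ is of the form $f_\sigma=h_\sigma$, and joins of such elements in $\dn h$ are given by concatenating tables.

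A small copy of $D$ gives small copies of all $D_n$ by recursion. Their subsets of compact elements form a sequence of small compact bases, so \cref{background}(iv) applies.
\end{proof}

\begin{theorem}\label{em-main}
Assume excluded middle. For a pointed algebraic dcpo $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D_\infty$ is algebraic;
\item $D_2$ is continuous;
\item $D$ is bifinite or an L-domain.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cref{main} and \cref{L-closed}, it remains to show that $D$ is an L-domain when $D_2$ is continuous and $D$ has no crown. Let $c,d\below t$ with $c,d$ compact, and put $E=\dn t$ and $W=\{z\in E\mid c,d\below z\}$. As there is no crown, any two elements of $W$ have a lower bound in $W$.

The dcpo $E^{E\times E}$ is a retract of $D^{D\times D}\cong D_1^D$, hence of $D_2$. Its Scott open subset
\[ O=\{f\mid c\below f(c,c)\text{ and }d\below f(d,d)\} \]
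is therefore a continuous dcpo. Restriction $O\to W^{W\times W}$ has a continuous section: outside $W\times W$, extend a function by $c$ above $(c,c)$, by $d$ above $(d,d)$, and by $\bot$ elsewhere. By \cref{least}, $W$ has a least element. This is the join of $c,d$ in $\dn t$, and it is compact because there is a compact upper bound of $c,d$ below it. Longer lists follow by induction.
\end{proof}

\section{Independence Results}\label{independence}

Our metatheory is ZFC with enough inaccessible cardinals. Shulman~\cite{Shulman} shows that every Grothendieck $\infty$-topos models our type theory, together with univalence and propositional resizing. Every Grothendieck topos occurs as the category of sets of such a model. Under resizing, the dcpos below are small, and statements about them are statements of the usual internal logic of the topos. So it suffices to give counterexamples in Grothendieck toposes.

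\subsection{The First Stage Does Not Suffice Without Choice}

\begin{theorem}\label{stage-one}
It is consistent with excluded middle that there is a pointed, algebraic, coherent dcpo $D$ with a crown such that $D_1$ is algebraic but $D_2$ is not continuous.
\end{theorem}
\begin{proof}
Let $P$ consist of a least element $\bot$ and the pairs $(s,i)$, where $s$ is a finite binary string and $i<3$. Put $(s,i)<(s',i')$ when $s$ is a proper prefix of $s'$. The \emph{level} of $\bot$ is $0$, and that of $(s,i)$ is $|s|+1$. Let $P_m$ be the finite set of elements of level at most $m$. Let $G$ be the automorphism group of $P$, and $G_m$ the pointwise stabilizer of $P_m$.

We work in the Boolean Grothendieck topos of those $G$-sets in which each element is fixed by some $G_m$. Its internal subsets and functions are the ones invariant under some $G_m$. A non-principal ideal of $P$ determines an infinite binary branch, so it is not invariant under any $G_m$. Internally, therefore, $D=\Idl(P)$ is isomorphic to $P$, and all its elements are compact.

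Two incomparable bounded elements have the form $(s,i),(s,j)$, and the six elements immediately above them form a complete list of upper bounds. So $D$ is coherent, and it clearly has a crown. The image of a chart contains all minimal upper bounds of any two of its elements. A chart covering $P_1$ would thus cover all of $P$. So $D$ is not bifinite, and $D_2$ is not continuous by \cref{main}.

To see that $D_1$ is algebraic, we show that every internal directed subset $H$ of $D_1$ contains its supremum $h$, so that every element of $D_1$ is compact. Let $h$ be $G_m$-equivariant. Any element outside $P_m\cup\{x\}$ is moved by a transposition in $G_m$ that fixes $x$. Hence $h(x)\in P_m\cup\{x\}$ for all $x$.

Put $\bar h(x)=h(x)$ if $h(x)\in P_m$, and $\bar h(x)=\infty$ otherwise. This is a monotone map to the finite poset $P_m\cup\{\infty\}$, with $\infty$ on top. For $|s|\ge m$, equivariance shows that $\bar h(s,i)$ depends only on $|s|$ and the first $m$ digits of $s$. So there is $n>m$ such that $\bar h(x)=\bar h(y)$ whenever $x\le y$ and $x$ has level at least $n$.

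Choose $g\in H$ agreeing with $h$ on $P_n$. We prove $g(y)=h(y)$ by induction on the level of $y$. Let this level exceed $n$, and let $x_0,x_1,x_2$ be the elements immediately below $y$. If $h(y)\in P_m$, then $h(y)=h(x_0)=g(x_0)\le g(y)\le h(y)$. Otherwise $h$ fixes $y$ and every $x_i$. Then $x_i=g(x_i)\le g(y)\le y$ for all $i$, which forces $g(y)=y$.
\end{proof}

\subsection{No Stage Suffices Without Excluded Middle}

The idea is that boundedness in $D_k$ expresses implications nested to depth $k$. A dcpo that has a crown unless $\varphi$ holds forces these to be decidable unless $\varphi$ holds, and we arrange for this to fail only at large depth.

Fix $N\ge1$ and small propositions $\alpha,\beta_0,\dots,\beta_{N-1},\varphi$, all of which imply $\varphi$. A \emph{formula} is built from these letters, truth and falsity by conjunction and implication. Its \emph{depth} is the nesting depth of its implications. Call a formula $\delta$ \emph{settled} if $\delta\lor(\delta\to\varphi)$ holds. Put $\psi_0=\alpha$ and $\psi_{k+1}=(\psi_k\to\beta_k)$.

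\begin{construction}\label{bad-dcpo}
Start with $Q$, and add the inequality $y_1\le y_2$ on condition that $\varphi$ holds. For each letter $\xi$ among $\alpha,\beta_0,\dots,\beta_{N-1}$, add two elements $a_\xi,b_\xi$ above $\bot$. On condition that $\xi$ holds, also add an element $t_\xi$ above $a_\xi$ and $b_\xi$. Let $D$ be the ideal completion of this small poset. Then $a_\xi,b_\xi$ are bounded exactly when $\xi$ holds, and $c,d,y_1,y_2,t$ have an interpolant exactly when $\varphi$ holds.\lipicsEnd
\end{construction}

\begin{lemma}\label{forces-settled}
If $D_\infty$ is continuous, then $\psi_N$ is settled.
\end{lemma}
\begin{proof}
All $D_k$ are continuous. We find compact $x_k,x'_k:D_k$ that are bounded exactly when $\psi_k$ holds, starting with $a_\alpha,b_\alpha$. Regard $D$ as embedded in $D_k$, and put
\[ x_{k+1}=(x_k\Rightarrow a_{\beta_k}),\qquad x'_{k+1}=(x'_k\Rightarrow b_{\beta_k}). \]
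A bound of these maps any bound of $x_k,x'_k$ to a bound of $a_{\beta_k},b_{\beta_k}$, which gives $\psi_k\to\beta_k$. Conversely, if $\psi_k\to\beta_k$, then a bound is defined by the clauses of the two step functions together with ``$t_{\beta_k}$ if $x_k,x'_k\below z$''.

Apply \cref{crown} with $E=D$, $X=D_N$ and the pair $x_N,x'_N$. If the resulting list is nonempty, then $\psi_N$ holds. If it is empty, then $\psi_N\to\varphi$.
\end{proof}

\begin{definition}[Tame dcpo]
A pointed algebraic dcpo $X$ is \emph{$k$-tame} if there exist a finite poset $F$, a monotone $e:F\to X$ with compact values, and formulas $\gamma_J$ of depth at most $k$ for $J\Subset F$, such that:
\begin{enumerate}[(i)]
\item for every compact $x$, either $\varphi$ holds or $x$ is in the image of $e$;
\item if $e(p)\below e(q)$, then $\varphi$ holds or $p\le q$;
\item if $\varphi$ holds, then every bounded list of compact elements has a join;
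\item if $\varphi$ holds, then $e(J)$ is bounded exactly when $\gamma_J$ holds.
\end{enumerate}
\end{definition}

The dcpo $D$ is $0$-tame. Take for $F$ the unconditional elements and inequalities of \cref{bad-dcpo}. For (iii), note that adding $y_1\le y_2$ makes $Q$ a lattice. Each $\gamma_J$ is truth, falsity or a single letter.

\begin{lemma}\label{tame}
If $X$ is $k$-tame and all formulas of depth at most $k+2$ are settled, then $X^X$ is $(k+1)$-tame.
\end{lemma}
\begin{proof}
If $\varphi$ holds, then by (iii) three properties of a table $(a_i,c_i)_i$ are equivalent: it is joinable; some function satisfies it; and for every $J$, boundedness of $a_J$ implies boundedness of $c_J$. Call this observation $(\S)$.

For monotone $f:F\to F$, put
\[ \tau_f=(e(p),e(f(p)))_{p:F},\qquad \delta_f=\Bigl(\varphi\to\textstyle\bigwedge_{J\Subset F}(\gamma_J\to\gamma_{f(J)})\Bigr). \]
If some function satisfies $\tau_f$, then $\delta_f$ holds by $(\S)$ and (iv). Conversely, $\delta_f$ implies that $\tau_f$ is joinable. Indeed, let a compact $x$ bound $e(J)$. By (i) and (ii), either $\varphi$ holds and we use $(\S)$, or $x=e(p)$ for an upper bound $p$ of $J$ and we enlarge $J$ by $p$.

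Let $h\models\sigma=(a_i,c_i)_i$. We claim that
\begin{equation}\label{refine}
\varphi\text{ holds, or some $f$ satisfies }\delta_f,\ \ [\tau_f]\below h\ \text{ and }\ [\tau_f]\models\sigma .
\end{equation}
By (i) we may assume $a_i=e(p_i)$. \Cref{selection} gives a monotone $f':F\to X$ with compact values such that $f'(p)\below h(e(p))$ and $c_i\below f'(p_i)$. By finitely many uses of (i) and (ii), $\varphi$ holds or $f'=e\circ f$ with $f$ monotone. This proves \eqref{refine}. If $\varphi$ holds, then $\sigma$ itself is joinable. So the joinable tables form a small compact basis of $X^X$ by \cref{basis-criterion}.

Each $\delta_f$ is settled. Hence there is a decidable set $F'$ of monotone maps such that $\delta_f$ holds for $f\in F'$, and $\delta_f\to\varphi$ holds for $f\notin F'$. Order $F'$ pointwise and put $e'(f)=[\tau_f]$. We check the four conditions.

Condition (i) follows from \eqref{refine} with $h=[\sigma]$. For (ii), let $[\tau_f]\below[\tau_g]$ and $p:F$. By compactness, $e(f(p))$ is below the join of $e(g(J))$ for some $J$ such that $e(p)$ bounds $e(J)$. By (ii) for $X$, either $\varphi$ holds or $p$ bounds $J$. In the latter case $e(f(p))\below e(g(p))$, so $\varphi$ holds or $f(p)\le g(p)$.

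Conditions (iii) and (iv) follow by applying $(\S)$ to concatenated tables. The formula required in (iv) is a conjunction of implications $\gamma_J\to\gamma_{J'}$, so it has depth at most $k+1$.
\end{proof}

\begin{theorem}\label{no-stage}
For each numeral $n$, the following is unprovable, even with univalence and propositional resizing: if $D$ is a pointed dcpo and $D_0,\dots,D_n$ are algebraic, then $D_\infty$ is continuous.
\end{theorem}
\begin{proof}
Let $N=n+2$. We use the topos of set-valued functors on a Kripke frame with two worlds $\mathsf A_k,\mathsf B_k$ at each level $0\le k\le N$. Each world sees itself and all worlds of lower level, except that $\mathsf B_{k+1}$ does not see $\mathsf B_k$. In addition, $\mathsf A_N$ sees $\mathsf B_N$. This relation is a partial order. Let $\alpha$ hold only at $\mathsf B_0$, let $\beta_k$ hold at the levels less than $k$, and let $\varphi$ hold at the levels less than $N$.

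\begin{claim*}
Every formula of depth less than $N$ is settled at all worlds.
\end{claim*}
\begin{claimproof}
We show by induction on formulas that $\mathsf A_k$ and $\mathsf B_k$ agree on those of depth less than $k$. Only the case of an implication needs attention. By induction, the two worlds of level $k$ agree on its antecedent and its consequent, and so do the two worlds of level $k-1$. Each of $\mathsf A_k,\mathsf B_k$ sees a world of level $k$, a world of level $k-1$, and all lower worlds. So they agree on the implication.

Now let $\delta$ have depth less than $N$. If $\delta$ holds at $\mathsf A_N$, it holds everywhere. Otherwise it fails at both worlds of level $N$, and $\delta\to\varphi$ holds everywhere.
\end{claimproof}

By \cref{tame}, $D_0,\dots,D_n$ are algebraic for the dcpo $D$ of \cref{bad-dcpo}.

On the other hand, among the worlds of level at least $k$, the formula $\psi_k$ holds exactly at $\mathsf B_k$. This is clear for $k=0$. If it is true for $k$, then $\psi_{k+1}$ holds exactly at the worlds that do not see $\mathsf B_k$, which gives it for $k+1$. So $\mathsf A_N$ does not force $\psi_N$. Nor does it force $\psi_N\to\varphi$, because it sees $\mathsf B_N$. By \cref{forces-settled}, it does not force that $D_\infty$ is continuous.
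\end{proof}

\section{Conclusion and Future Work}\label{conclusion}

Constructively and predicatively, the bifinite dcpos are exactly the pointed algebraic dcpos over which Scott's $D_\infty$ is algebraic and coherent. Without coherence, the stage at which algebraicity of $D_\infty$ can be tested depends on the logic. It is $D_1$ with choice and $D_2$ with excluded middle alone, and constructively there is no such stage.

We have not given an intrinsic constructive description of all $D$ with algebraic $D_\infty$. By \cref{no-stage}, no such description can be derived from the algebraicity of a fixed number of stages. It also remains to find a constructive counterpart of Jung's classification of continuous domains~\cite{Jung90}. The proofs in this paper have not been formalized in a proof assistant.

\end{document}
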